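# Badly approximable vectors on fractals without irreducibility, separation or conformality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Fishman, Simmons and Urbański proved that badly approximable vectors have full dimension in the limit set of a conformal iterated function system, provided that the open set condition holds and the set lies in no analytic hypersurface. We remove the open set condition, replace analytic hypersurfaces by affine hyperplanes, and pass to non-conformal systems. We obtain full dimension in every nonplanar Barański sponge, and at least the dynamical dimension in every nonplanar self-affine set. The same method extends the Kleinbock–Weiss theorem from absolutely friendly to friendly measures. It also removes analyticity from the Datta–Shao winning theorem for nondegenerate manifolds.

## 1. Introduction

A *weight* is a vector $w\in(0,1]^d$ with $\sum w_i=1$. Put
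$$\mathrm{Bad}(w)=\Big\{x\in\mathbb R^d:\ \inf_{q\ge1}\max_i q^{w_i}\operatorname{dist}(qx_i,\mathbb Z)>0\Big\}.$$
Equal weights give the usual set $\mathrm{BA}_d$. Throughout, $\mathcal W$ is an arbitrary nonempty countable set of weights and $\mathrm{Bad}(\mathcal W)=\bigcap_{w\in\mathcal W}\mathrm{Bad}(w)$. We write $\dim$ for Hausdorff dimension. A set is *nonplanar* if it lies in no affine hyperplane.

### Previous results

**Measures.** Kleinbock and Weiss [KW] proved that $\dim(\mathrm{BA}_d\cap\operatorname{supp}\mu)\ge\inf_{\operatorname{supp}\mu}\underline d_\mu$ for *absolutely* friendly $\mu$. Here $\underline d_\mu$ is the lower local dimension.

**Conformal fractals.** The main theorems of [DFSU1] give $\dim(J\cap\mathrm{BA}_d)=\dim J$ in two cases:

- $J$ is the limit set of a countable conformal iterated function system (IFS) with the open set condition, and lies in no analytic hypersurface;
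- $J$ is the radial Julia set of a meromorphic function, and no open piece of the Julia set lies in an analytic curve.

These results extend to $\mathrm{Bad}(\mathcal W)$, because Beresnevich, Nesharim and Yang [BNY1] proved that $\mathrm{Bad}(w)$ is hyperplane absolute winning (HAW).

**Manifolds.** Full dimension on nondegenerate manifolds is due to Beresnevich [B] and Yang [Y]. Winning was proved for planar curves in [ABV], for analytic curves in [BNY2], and recently for analytic manifolds by Datta and Shao [DS]. The finitely smooth case is recorded as open in [NF, §4].

**Non-conformal fractals.** In [DFSU2] it is shown that $\dim(K\cap\mathrm{BA}_d)$ is at least the dynamical dimension of $K$, for Barański sponges that satisfy a combinatorial irreducibility condition and have distinguishable coordinates. The dynamical dimension can be smaller than $\dim K$ [DaSi], and full dimension is left open there.

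### New results

The classes of fractals below are defined in §§5–6.

**Theorem 1.** *We have $\dim(J\cap\mathrm{Bad}(\mathcal W))=\dim J$ in each of the following cases.*

*(a) $J$ is the limit set of a finite or countable conformal IFS, with arbitrary overlaps, and is not contained in a finite union of affine hyperplanes.*

*(b) $J$ is the radial Julia set of a rational or transcendental meromorphic function, and the finite part of its Julia set is not contained in a countable union of lines.*

*(c) $J$ is a nonplanar Barański sponge.*

**Theorem 2.** *Let $K\subset\mathbb R^d$ be the attractor of finitely many invertible affine contractions, with arbitrary overlaps, and let $\Pi$ be the coding map. If $K$ is nonplanar, then*
$$\dim(K\cap\mathrm{Bad}(\mathcal W))\ \ge\ \sup\{\dim\Pi_*\nu:\ \nu\text{ shift-invariant and ergodic}\}.$$

The right side is the dynamical dimension. It equals $\dim K$, for example, for almost all translations when the linear parts have norm less than $1/2$ [Kä, JPS].

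**Theorem 3.** *Let $\mu$ be a Radon measure on $\mathbb R^d$ with support $K$, giving zero mass to hyperplanes. Let $U$ be an open set meeting $K$. Suppose there are $C,\alpha>0$ such that*
$$\mu(3B)\le C\mu(B),\qquad \mu\Big\{x\in B:|f(x)|<\varepsilon\sup_{B\cap K}|f|\Big\}\le C\varepsilon^\alpha\mu(B)$$
*for all open balls $B$ centred on $K$ with $3B\subset U$, all affine functions $f$, and all $\varepsilon>0$. Then, for every weight $w$, the set $K\cap U\cap\mathrm{Bad}(w)$ is nonempty and has dimension at least $\inf_{K\cap U}\underline d_\mu$.*

Every friendly measure in the sense of [KLW] satisfies these hypotheses near almost every point.

A map $F$ into $\mathbb R^d$ is *nondegenerate at $x$* if, for some $\ell$, it is $C^\ell$ near $x$ and its partial derivatives of orders $1,\dots,\ell$ at $x$ span $\mathbb R^d$.

**Theorem 4.** *Let $U\subset\mathbb R^k$ be open and let $F:U\to\mathbb R^d$ be nondegenerate at every point. Then $F^{-1}(\mathrm{Bad}(w))\cup(\mathbb R^k\setminus U)$ is HAW for every weight $w$.*

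By Baire's theorem, Theorem 1(a),(b) contain the main theorems of [DFSU1]. The hypersurfaces that arise in these two parts are analytic, so the reduction in §5 could also be combined with [BNY2, DS].

The other results go beyond the reach of those theorems. For example, Theorem 1(c) applies to the carpet with digits $(0,0),(2,1)$ in the $3\times2$ grid. This carpet lies on no smooth curve and has no hyperplane diffuse subset [DFSU2]. Theorem 1(c) also settles the full-dimension problem of [DFSU2] for Barański sponges. We do not claim full dimension for every self-affine set.

Hyperplanes must be excluded, since rational hyperplanes miss $\mathrm{Bad}(w)$. In (a), excluding a single hyperplane is not enough. For small $\varepsilon$, the maps $2+\varepsilon z^2$ and $2i-i\varepsilon z^2$ form a conformal IFS on $\{1\le|z|\le3,\ 0\le\arg z\le\pi/2\}$. Its limit set is nonplanar but lies in the two coordinate axes.

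**Method.** All four theorems come from one statement about trees, Theorem 5. Following [BNY1, BNY2], we use quantitative nondivergence with several levels of constraints, and determinacy. The new step is to replace their tangent directions and auxiliary flows by the norm $\max_x|G_{t,x}v|$, with the maximum taken over a piece of the fractal. This requires no control of the shape of the piece.

We write $\lesssim$, $\gtrsim$, $\asymp$ for inequalities up to constant factors. A measure is *$s$-Frostman* if $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$.

## 2. The tree theorem

A *tree in $\mathbb R^d$* is a rooted tree in which each vertex has a finite positive number of children, together with a continuous map $\pi:\Omega\to\mathbb R^d$ on its compact space of infinite branches. We identify a vertex $Q$ with the set of branches through it.

Write $\|f\|_Q=\max_{\pi Q}|f|$, and write $\operatorname{osc}_Qf$ for the oscillation of $f$ on $\pi Q$. Let $\mathbb P$ be a probability measure on $\Omega$ giving positive mass to every vertex, and let $\mathbb P_Q$ be its conditioning on $Q$.

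Consider the following conditions. They are required for all vertices $Q$ and affine functions $f$, with uniform constants $0<c<1$ and $C,\alpha>0$.

- **(T1)** $\pi\Omega$ is nonplanar.
- **(T2)** $\|f\|_{Q'}\ge c\|f\|_Q$ for every child $Q'$ of $Q$.
- **(T3)** $\mathbb P_Q(|f\circ\pi|<\varepsilon\|f\|_Q)\le C\varepsilon^\alpha$ for all $\varepsilon>0$.

By (T1) and (T2), every $\pi Q$ is nonplanar.

**Theorem 5.** *Under (T1)–(T3), $\pi\Omega\cap\mathrm{Bad}(w)\ne\emptyset$ for every weight $w$. If $\pi_*\mathbb P$ is $s$-Frostman, this set has dimension at least $s$.*

In this section, implied constants depend only on $w$ and on the tree with its measure.

### 2.1 Notation

Let $\kappa=\min w_i$. For $v=(a_0,a)\in\mathbb R\times\mathbb R^d$ put
$$G_{t,x}v=\big(e^t(a_0+a\cdot x),\ e^{-w_1t}a_1,\dots,e^{-w_dt}a_d\big).$$
This linear map has determinant one. The Dani correspondence [BNY2, §2.3] states that $x\in\mathrm{Bad}(w)$ if and only if $|G_{t,x}v|$ is bounded away from zero over $t\ge0$ and $v\in\mathbb Z^{d+1}\setminus\{0\}$. Define
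$$m(Q,t)=\min_{v\in\mathbb Z^{d+1}\setminus\{0\}}\ \max_{x\in\pi Q}|G_{t,x}v|.$$
The function $\log m(Q,t)$ is $1$-Lipschitz in $t$.

In this section a *subspace* means a rational subspace $V\subset\mathbb R^{d+1}$ with $1\le\dim V\le d$. If $v_1,\dots,v_j$ is a basis of $V\cap\mathbb Z^{d+1}$, put
$$\Delta_V(x,t)=|G_{t,x}v_1\wedge\dots\wedge G_{t,x}v_j|,\qquad \Delta_V(Q,t)=\max_{x\in\pi Q}\Delta_V(x,t).$$
The wedge product is affine in $x$. Applying (T2) and (T3) to its largest coordinate shows that both conditions hold for $\Delta_V(\cdot,t)$, with constants independent of $V$ and $t$.

Let $\mathcal Q_0=\{\Omega\}$. For $n\ge1$, let $\mathcal Q_n$ consist of the first vertex $Q$ on each branch such that $\operatorname{osc}_Qx_i\le e^{-(1+w_i)n}$ for all $i$. These are finite partitions of $\Omega$, each refining the preceding one. Applying (T2) to $x_i-\text{const}$ shows that oscillations drop by a bounded factor from parent to child. Hence
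$$\max_i e^{(1+w_i)n}\operatorname{osc}_Qx_i\asymp1\qquad(Q\in\mathcal Q_n).\tag{1}$$
The upper bound in (1) gives $|G_{n,y}v|\lesssim|G_{n,x}v|$ for $x,y\in\pi Q$. Therefore
$$|G_{n,x}v|\gtrsim m(Q,n)\qquad(Q\in\mathcal Q_n,\ x\in\pi Q,\ v\in\mathbb Z^{d+1}\setminus\{0\}).\tag{2}$$

### 2.2 Three lemmas

The first lemma shows that bounds for vectors at all times imply bounds for subspaces. A related balancing argument is used for affine subspaces in [DS, §3].

**Lemma 6.** *For every vertex $R$ and every subspace $V$ of dimension $j$, there is $\tau\ge0$ such that*
$$\Delta_V(R,t)\gtrsim e^{\kappa|t-\tau|}\,m(R,\tau)^j\qquad\text{for all }t\ge0.$$

*Proof.* Write the wedge product as $e_0\wedge\mathbf X(x,t)+\mathbf Y(t)$, where $\mathbf X$ and $\mathbf Y$ involve only $e_1,\dots,e_d$. Put $X(t)=\max_{\pi R}|\mathbf X(\cdot,t)|$ and $Y(t)=|\mathbf Y(t)|$. Then $\Delta_V(R,t)\ge\max(X(t),Y(t))$. Since $1\le j\le d$,
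$$X(t+h)\ge e^{\kappa h}X(t),\qquad Y(t+h)\le e^{-\kappa h}Y(t)\qquad(h\ge0).$$
Also $X(0)>0$, since otherwise every $(a_0,a)\in V$ would satisfy $a_0+a\cdot x=0$ on the nonplanar set $\pi R$.

Suppose first that $X(0)\ge Y(0)$. If $Y(0)\neq0$, then $Y(0)\ge1$ by integrality. If $Y(0)=0$, then $e_0\in V$, and $\mathbf X(x,0)$ is a nonzero integer multivector independent of $x$. In both cases $X(0)\ge1$. The vector $e_0$ shows that $m(R,0)\le1$, so $\tau=0$ works.

Otherwise there is $\tau>0$ with $X(\tau)=Y(\tau)$, and $\Delta_V(R,t)\ge e^{\kappa|t-\tau|}Y(\tau)$. The projection of $G_{\tau,x}(V\cap\mathbb Z^{d+1})$ to the last $d$ coordinates is independent of $x$. It is a lattice of rank $j$ and covolume $Y(\tau)$. By Minkowski's theorem, some nonzero $v\in V\cap\mathbb Z^{d+1}$ has projected length $\lesssim Y(\tau)^{1/j}$.

For $x\in\pi R$, the space $G_{\tau,x}V$ is the graph, over its projection, of a linear functional of norm $|\mathbf X(x,\tau)|/Y(\tau)\le1$. Thus $|G_{\tau,x}v|\lesssim Y(\tau)^{1/j}$ for all $x\in\pi R$. This gives $m(R,\tau)^j\lesssim Y(\tau)$. ∎

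The next lemma is a stopping-time form of the flag argument of [KM, KLW], with a threshold allowed to exceed $1$.

**Lemma 7.** *Let $\rho\ge1$ and $0<\varepsilon<1$. Suppose that $\Delta_V(R,t)\ge\rho^{\dim V}$ for all subspaces $V$. Then the following hold for all $\omega\in R$ outside a set of $\mathbb P_R$-measure $O(\varepsilon^\alpha)$.*

*(i) For each vertex $Q$ of $\omega$ at or below $R$, either $m(Q,t)\ge\varepsilon\rho$, or $\Delta_V(Q,t)<\rho^d$ for some subspace $V$ of dimension $d$.*

*(ii) If $\rho=1$, then $|G_{t,\pi\omega}v|\ge\varepsilon$ for every nonzero integer vector $v$.*

*Proof.* Descend from $R$, carrying a chain of subspaces that is initially empty. At a vertex $Q$, look for a subspace $V$ outside the chain which is comparable under inclusion with all its members and satisfies $\Delta_V(Q,t)<\rho^{\dim V}$. Add the first such $V$ in a fixed enumeration, and repeat until none remains. At most $d$ additions occur along a branch, and none occurs at $R$.

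If $V$ is added at $Q$, then it failed the inequality at the parent of $Q$. By (T2), $\Delta_V(Q,t)\gtrsim\rho^{\dim V}$. By (T3), the event $\Delta_V(\pi\omega,t)<\varepsilon\rho^{\dim V}$ has $\mathbb P_Q$-measure $O(\varepsilon^\alpha)$. For each $k\le d$, the vertices at which the $k$th addition occurs are disjoint. So the union of all these events has $\mathbb P_R$-measure $O(\varepsilon^\alpha)$.

Take $\omega$ outside this union, a vertex $Q$ as in (i), and a nonzero integer vector $v$. Let $V$ be the largest member of the chain at $Q$ that does not contain $v$. If there is none, take $V=0$ and $\Delta_0=1$. Put $V'=V+\mathbb Rv$, which is comparable with every member of the chain. Then
$$\Delta_{V'}(Q,t)\le\Delta_V(Q,t)\max_{x\in\pi Q}|G_{t,x}v|\le\rho^{\dim V}\max_{x\in\pi Q}|G_{t,x}v|.$$

If $V'\ne\mathbb R^{d+1}$, then $V'$ either belongs to the chain or failed the inequality at $Q$. In both cases $\Delta_{V'}(Q,t)\ge\varepsilon\rho^{\dim V+1}$, so the maximum is at least $\varepsilon\rho$. If $V'=\mathbb R^{d+1}$, then $\dim V=d$ and $\Delta_V(Q,t)<\rho^d$. This proves (i).

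In the last case $\Delta_{V'}=1$. So when $\rho=1$ the maximum is always at least $\varepsilon$. Letting $Q$ shrink to $\omega$ proves (ii). ∎

Put $\eta=\kappa/(8d)$. For integers $n\ge0$ and $\ell\ge1$ define
$$A(n,\ell)=\bigcup\{Q\in\mathcal Q_n:\ m(Q,n+\ell)<e^{\eta\ell}\}.$$

**Lemma 8.** *Let $R\in\mathcal Q_k$ with $k\le n$. Suppose that $\Delta_V(R,t)\ge e^{\kappa\ell/4}$ for all subspaces $V$ and all $t\ge n+\ell/2$. Then $\mathbb P_R(A(n,\ell))\lesssim e^{-\alpha\eta\ell}$.*

*Proof.* Apply Lemma 7(i) with $t=n+\ell$, $\rho=e^{2\eta\ell}$ and $\varepsilon=e^{-\eta\ell}$. Note that $\rho^d=e^{\kappa\ell/4}$. Let $\omega\in R\cap A(n,\ell)$ lie outside the exceptional set, and let $Q\in\mathcal Q_n$ contain it. Then $\Delta_V(Q,t)<e^{\kappa\ell/4}$ for some $V$ of dimension $d$.

Let $(q,p)$ be a primitive integer normal vector of $V$. For all $x$ and $t$,
$$\Delta_V(x,t)=\big|\big(e^{-t}q,\ e^{w_1t}(p_1-qx_1),\dots,e^{w_dt}(p_d-qx_d)\big)\big|.$$
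At $t=n+\ell$, the lower bound in (1) gives
$$2\Delta_V(Q,t)\ge|q|\max_ie^{w_it}\operatorname{osc}_Qx_i\gtrsim e^{\ell}e^{-t}|q|.$$
Pass to the time $t'=t-\ell/2$. The first coordinate grows by $e^{\ell/2}$, and the others shrink by a factor of at least $e^{\kappa\ell/2}$. Hence
$$\Delta_V(Q,t')\lesssim e^{-\kappa\ell/2}\Delta_V(Q,t)\le e^{-\kappa\ell/4}.$$
By Minkowski's theorem, some nonzero integer vector satisfies $|G_{t',\pi\omega}v|\lesssim e^{-2\eta\ell}$. By Lemma 7(ii) at time $t'$, the set of such $\omega$ has $\mathbb P_R$-measure $O(e^{-2\alpha\eta\ell})$. ∎

### 2.3 Proof of Theorem 5

Let $L$ be a large integer. Implied constants will not depend on $L$. Call $R\in\mathcal Q_k$ *clean* if it is disjoint from $A(n,\ell)$ for all $n\le k$ and $\ell\ge L$. By (T1), $m(\Omega,t)\gtrsim e^t$. So $\Omega\in\mathcal Q_0$ is clean when $L$ is large.

**Bounds on a clean vertex.** Let $R\in\mathcal Q_k$ be clean. For $n\le k$, its ancestor $Q\in\mathcal Q_n$ satisfies $m(Q,n+L)\ge1$, hence $m(Q,n)\ge e^{-L}$. By (2),
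$$|G_{\tau,x}v|\gtrsim e^{-L}\qquad(x\in\pi R,\ 0\le\tau\le k,\ v\in\mathbb Z^{d+1}\setminus\{0\}).\tag{3}$$
For $\tau\ge k$, use $m(R,k+\ell)\ge e^{\eta\ell}$ for $\ell\ge L$, together with the Lipschitz property. With (3), this gives
$$m(R,\tau)\gtrsim e^{-L+\eta\max(\tau-k,0)}\qquad(\tau\ge0).$$
Since $\eta\le\kappa$, Lemma 6 now yields
$$\Delta_V(R,t)\gtrsim e^{-dL+\eta(t-k)}\qquad\text{for all }V\text{ and }t\ge0.\tag{4}$$

**The conditional estimate.** Put $M=\lceil(d+1)/\eta\rceil$ and $k(n,\ell)=\max(0,n-M\ell)$. We claim that, for large $L$,
$$\mathbb P_R(A(n,\ell))\le C_1e^{-\alpha\eta\ell}\qquad(\ell\ge L,\ R\in\mathcal Q_{k(n,\ell)}\text{ clean}).\tag{5}$$
Let $t\ge n+\ell/2$. If $k(n,\ell)>0$, then (4) gives $\Delta_V(R,t)\gtrsim e^{(\eta M-d)\ell}\ge e^\ell$. If $k(n,\ell)=0$, then Lemma 6 and $m(\Omega,\tau)\gtrsim e^\tau$ give $\Delta_V(\Omega,t)\gtrsim e^{\kappa t}\ge e^{\kappa\ell/2}$. In both cases Lemma 8 applies once $L$ is large, proving (5).

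**Survival.** We use an induction in the style of [PS]. Fix $0<\delta<\alpha\eta/M$ and put $b=(1-e^{-\delta})/2$. Take $L$ so large that $C_1\sum_{\ell\ge L}e^{(\delta M-\alpha\eta)\ell}\le b$.

For $n\ge1$, let $Z_n$ be any union of members of $\mathcal Q_n$ with $\mathbb P(Z_n)\le be^{-\delta n}$. Let $S_n$ be the union of the clean members of $\mathcal Q_n$ that avoid $Z_1,\dots,Z_n$. Thus $S_0=\Omega$.

We claim that $\mathbb P(S_n)\ge e^{-\delta}\mathbb P(S_{n-1})$ for all $n\ge1$. Assume this for smaller indices. Then $\mathbb P(S_{n-1})\ge e^{-\delta n}$ and $\mathbb P(S_{k(n,\ell)})\le e^{\delta M\ell}\mathbb P(S_{n-1})$. By (5),
$$\mathbb P(S_{n-1}\setminus S_n)\le\mathbb P(Z_n)+C_1\sum_{\ell\ge L}e^{-\alpha\eta\ell}\,\mathbb P(S_{k(n,\ell)})\le2b\,\mathbb P(S_{n-1}).$$
This proves the claim. By compactness there is $\omega\in\bigcap S_n$, and (3) shows that $\pi\omega\in\mathrm{Bad}(w)$. Taking all $Z_n$ empty proves the first assertion.

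**Dimension.** Suppose that $\pi_*\mathbb P$ is $s$-Frostman but $\dim(\pi\Omega\cap\mathrm{Bad}(w))<s$. Choose $\delta$ so small that this dimension is less than $s-\delta$. Cover the set by balls of radii $e^{-n_i}$, with integers $n_i\ge1$, such that $\sigma=\sum_ie^{-(s-\delta)n_i}$ is as small as we please.

Let $Z_n$ be the union of those $Q\in\mathcal Q_n$ whose images meet a ball with $n_i=n$. Since $\operatorname{diam}\pi Q\lesssim e^{-n}$, we have $\mathbb P(Z_n)\lesssim\sigma e^{-\delta n}$. For small $\sigma$, the survival argument produces a point of $\pi\Omega\cap\mathrm{Bad}(w)$ outside the cover. This is a contradiction. ∎

## 3. Countably many weights

Consider one more condition.

- **(T4)** There are $k\ge1$ and $p,\beta\in(0,1)$ such that, for all $Q$ and all affine $f$, the vertices $Q'$ lying $k$ generations below $Q$ with $\min_{\pi Q'}|f|\ge\beta\|f\|_Q$ have total $\mathbb P_Q$-measure at least $p$.

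Assume (T2) and apply (T4) $j$ times in succession. With $\mathbb P_Q$-probability at least $1-(1-p)^j$, the vertex $Q'$ lying $jk$ generations below $Q$ satisfies
$$\min_{\pi Q'}|f|\ge\beta c^{jk}\|f\|_Q.\tag{6}$$
In particular, (T2) and (T4) imply (T3).

If the transition probabilities from parents to children are bounded below, then (T4) follows from the next condition, by following a branch on which $|f|$ is maximal.

- **(T5)** There is $k$ such that $\operatorname{osc}_{Q'}f\le\frac12\|f\|_Q$ for all affine $f$ whenever $Q'$ lies $k$ generations below $Q$.

Call a tree with its measure *regular* if it satisfies (T1), (T2) and (T4), the number of children is bounded, and $\operatorname{diam}\pi Q\lesssim\lambda^n$ at depth $n$ for some $\lambda<1$.

**Proposition 9.** *If the tree is regular and $\pi_*\mathbb P$ is $s$-Frostman, then $\dim(\pi\Omega\cap\mathrm{Bad}(\mathcal W))\ge s$.*

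*Proof.* Let $\mathcal L_N(Q,f)$ be the set of vertices $Q'$ lying $N$ generations below $Q$ with $\min_{\pi Q'}|f|\ge\gamma\|f\|_Q$. By (6), we can fix $\gamma>0$ and $N_0$ so that this set has $\mathbb P_Q$-measure at least $1/2$ whenever $N\ge N_0$.

For $N\ge N_0$, the *$N$-game* starts at a given vertex. At position $Q$, Alice chooses one of the finitely many sets $\mathcal L_N(Q,f)$, and Bob chooses the next position from it. Alice wins for $w$ if the resulting branch maps into $\mathrm{Bad}(w)$. By Borel determinacy [M], one player has a winning strategy.

Suppose Bob has one. Build a new tree from the starting vertex, attaching to each vertex one history consistent with his strategy. The children of a vertex are his replies to all possible moves of Alice. For each child, extend the history by one move that produces it. No branch of the new tree maps into $\mathrm{Bad}(w)$.

For each affine $f$, every vertex $Q$ of the new tree has a child in $\mathcal L_N(Q,f)$. Hence the new supremum norms lie between $\gamma\|f\|_Q$ and $\|f\|_Q$. With equal probabilities on children, the new tree therefore satisfies (T1), (T2) and (T4). This contradicts Theorem 5. So Alice wins for every weight, every starting vertex and every $N\ge N_0$.

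Enumerate $\mathcal W$ as $w^{(1)},w^{(2)},\dots$, allowing repetitions, and play the $N$-game from the root. On turns congruent to $2^{i-1}$ modulo $2^i$, Alice uses the function $f$ prescribed by her strategy for $w^{(i)}$ in the $2^iN$-game. The inequality defining $\mathcal L_N(Q,f)$ passes to descendants, so these turns form a legal play of that game. Every outcome thus maps into $\mathrm{Bad}(\mathcal W)$.

Let Bob choose at random, using $\mathbb P$ conditioned on his legal moves. The law $\nu$ of the outcome satisfies $\nu(Q)\le2^j\mathbb P(Q)$ at depth $jN$. For $r<1$, taking $j=\lceil\log r/(N\log\lambda)\rceil$ gives
$$\pi_*\nu(B(x,r))\le2^j\,\pi_*\mathbb P(B(x,Cr))\lesssim r^{\,s-\log2/(N|\log\lambda|)}.$$
Apply the mass distribution principle and let $N\to\infty$. ∎

## 4. Friendly measures and smooth manifolds

By [KRS], every nonempty closed set $K\subset\mathbb R^k$ has nested Borel partitions into *cubes*, such that each cube of generation $n$ lies between $K\cap B(z,c4^{-n})$ and $K\cap B(z,C4^{-n})$ for some $z\in K$. The cubes below a fixed cube form a tree with boundedly many children. The map $\pi$ sends a branch to the intersection of the closures of its cubes, and $\pi Q$ is the closure of the cube $Q$.

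**Proof of Theorem 3.** If the infimum is positive, take any smaller $s>0$. By Baire's theorem we may shrink $U$, keeping $K\cap U\neq\emptyset$, so that $\mu(B(x,r))\le r^s$ for all $x\in K\cap U$ and all $r$ below a fixed bound. If the infimum is zero, take $s=0$.

Choose a small cube well inside $U$, and let $\mathbb P$ be induced by the normalized restriction of $\mu$ to it. Then $\pi_*\mathbb P$ is $s$-Frostman. Condition (T1) holds because hyperplanes are null.

By doubling, each cube has measure comparable to that of its outer ball and to that of its parent. The decay hypothesis on the outer ball gives (T3). Finally, a child $Q'$ with $\|f\|_{Q'}<\varepsilon\|f\|_Q$ has conditional measure $O(\varepsilon^\alpha)$ by (T3), which is impossible for small $\varepsilon$. This gives (T2), and Theorem 5 applies. ∎

For a tree in $\mathbb R^k$, put $r_Q=\operatorname{diam}\pi Q$. Call the tree *round* if:

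- $r_{Q'}\gtrsim r_Q>0$ for each child $Q'$ of $Q$;
- $r_{Q'}\lesssim\lambda^jr_Q$ when $Q'$ lies $j$ generations below $Q$, for a fixed $\lambda<1$;
- $\|f\|_Q\gtrsim|\nabla f|\,r_Q$ for all affine $f$.

The last condition is automatic when $k=1$. The following lemma is in the spirit of [KLW, §7].

**Lemma 10.** *Suppose that a round tree has transition probabilities bounded below, and that $F$ is nondegenerate at $\pi\omega$. Then the subtree below any sufficiently deep vertex $R$ of $\omega$, with the map $F\circ\pi$, is regular.*

*Proof.* Fix $x_Q\in\pi Q$ for each $Q$. For a polynomial $P$ of degree at most $\ell$, put
$$[P]_Q=\max_{|\beta|\le\ell}r_Q^{|\beta|}|\partial^\beta P(x_Q)|.$$
We first show that $\|P\|_Q\gtrsim[P]_Q$, by induction on $\ell$. This is clear if the maximum occurs at $\beta=0$. Otherwise the induction hypothesis, applied to a first derivative of $P$, gives $y\in\pi Q$ with $|\nabla P(y)|\gtrsim[P]_Q/r_Q$. For small $\theta$, choose a descendant $Q'$ with $y\in\pi Q'$ and $r_{Q'}\asymp\theta r_Q$. Linearizing at $y$ and using roundness gives
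$$\|P\|_{Q'}\ge(c\theta-C\theta^2)[P]_Q.$$
A fixed small $\theta$ completes the induction.

Now take $\ell$ from the definition of nondegeneracy. Let $g=f\circ F$, where $f$ is affine with unit coefficient vector. For $Q$ below $R$, let $P$ be the Taylor polynomial of $g$ of order $\ell$ at $x_Q$. Nondegeneracy gives $[P]_Q\gtrsim r_Q^\ell$. On the closed ball $\bar B(x_Q,r_Q)$,
$$|g-P|+r_Q|\nabla(g-P)|=o(r_Q^\ell),$$
uniformly in $f$ and $Q$ as the depth of $R$ tends to infinity.

So for deep $R$ we have $\|g\|_Q\asymp[P]_Q>0$, and $|\nabla g|\lesssim\|g\|_Q/r_Q$ on that ball. These give (T1) and (T5). For a child $Q'$ we have $\|P\|_{Q'}\gtrsim[P]_{Q'}\gtrsim[P]_Q$. Hence $\|g\|_{Q'}\gtrsim\|g\|_Q$, which is (T2). The branching is bounded because the transition probabilities are bounded below, and the diameters decay exponentially because $F$ is locally Lipschitz. ∎

**Proof of Theorem 4.** A nonempty closed set $K$ is *hyperplane diffuse* if there is $\beta>0$ such that, for all $x\in K$ and all small $r$, the set $K\cap B(x,r)$ lies in no $\beta r$-neighbourhood of a hyperplane. By [BNY1, §2], a Borel set that meets every hyperplane diffuse set is HAW.

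Let $K$ be hyperplane diffuse. We may assume $K\subset U$. The cubes below a small cube of $K$ form a round tree. Give children equal probabilities. Lemma 10 and Theorem 5 provide $x\in K$ with $F(x)\in\mathrm{Bad}(w)$. ∎

## 5. Conformal systems

Let $W\subset\mathbb R^d$ be bounded, open and connected, and let $X\subset W$ be compact. A *conformal IFS* is a countable family of injective conformal maps $\phi_e:W\to W$ that preserve $X$ and have Lipschitz constants at most some $\lambda<1$. Its *limit set* consists of all points $\lim_n\phi_{e_1}\circ\dots\circ\phi_{e_n}(x)$ with $x\in X$.

We use bounded distortion. There is $C_0$ such that each composition $g$, with Lipschitz constant $r_g$ on $X$, satisfies
$$|g(x)-g(y)|\ge C_0^{-1}r_g|x-y|\qquad(x,y\in X).\tag{7}$$
For $d\ge2$ this holds for all injective conformal maps on $W$, by the theorems of Koebe and Liouville. For $d=1$ we include it in the definition; it follows from the Hölder condition in [DFSU1]. The systems of [DFSU1] have this form after shrinking $W$.

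To treat Julia sets at the same time, let $\mathcal G$ be any semigroup of injective conformal contractions of $W$ that preserve $X$ and satisfy (7). Let $Y\subset X$ be a set such that
$$\text{each }y\in Y\text{ lies in }g(X)\text{ for elements }g\in\mathcal G\text{ with }r_g\text{ arbitrarily small.}\tag{8}$$

**Lemma 11.** *Let $0<s<\dim Y$. There are finite families $\mathcal G_n\subset\mathcal G$ whose attractors $K_n$ are Cantor sets and satisfy $\sup_{y\in Y}\operatorname{dist}(y,K_n)\to0$. Each $\mathcal G_n$ has a Bernoulli measure with positive weights whose projection to $K_n$ is $s$-Frostman.*

*Proof.* Take a finite $1/n$-dense set $E\subset Y$. Choose $\rho<1/n$ so small that $E$ is $3\rho$-separated and $Y'=\{y\in Y:\operatorname{dist}(y,E)>3\rho\}$ has dimension greater than $s$.

For each $y\in Y'$, use (8) to choose $g$ with $y\in g(X)$ and $r_g\operatorname{diam}X<\varepsilon<\rho$. Then $g(X)\subset\bar B(y,r_g\operatorname{diam}X)$. By the $5r$-covering lemma, some disjoint subfamily of these balls has fivefold enlargements covering $Y'$. Since $\mathcal H^s(Y')=\infty$, for small $\varepsilon$ we obtain finitely many maps with disjoint images of $X$ and $\sum r_g^s\ge C_0^s$.

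For each $y\in E$, add one map with $y\in g(X)\subset B(y,\rho)$. The images remain disjoint. This defines $\mathcal G_n$, and $K_n$ comes within $2/n$ of each point of $Y$.

Give $g$ a probability $p_g$ proportional to $r_g^s$, so that $p_g\le(r_g/C_0)^s$. The resulting measure has no atoms. Let $\zeta>0$ be the least gap between the images. Suppose a ball $B$ contains at least two points of $K_n$, and let $g_1\cdots g_k$ be the longest common prefix of the codes of points of $B\cap K_n$. By (7), $\operatorname{diam}B\ge\zeta\prod(r_{g_i}/C_0)$. The measure of $B$ is at most $\prod p_{g_i}\le(\operatorname{diam}B/\zeta)^s$. ∎

Each $\mathcal G_n$ defines a tree of words $u$, with $\pi Q_u=g_u(K_n)$ and with transition probabilities bounded below. By (7), its diameters satisfy the first two conditions of roundness.

### Proof of Theorem 1(a) for $d\ne2$

Take $Y=J$ and let $\mathcal G$ be generated by the IFS. Fix $0<s<\dim J$. For large $n$, the set $K=K_n\subset J$ is nonplanar. By Proposition 9, it suffices to show that the tree of $K$, or the subtree below some vertex, is regular. If $d=1$, the tree is round, and Lemma 10 applies with $F=\mathrm{id}$.

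If $d\ge3$, the maps are Möbius. Let $\mathcal V=\operatorname{span}(1,x_1,\dots,x_d,|x|^2)$. The formula $L_gP=(P\circ g)/|g'|$ defines a linear automorphism of $\mathcal V$, as one checks for similarities and for inversion.

For $g\in\mathcal G_n$, the map $L_g$ preserves $\mathcal I=\{P\in\mathcal V:P|_K=0\}$. So it induces an automorphism of the finite-dimensional space $\mathcal V/\mathcal I$, on which $\sup_K|P|$ is a norm. Consequently
$$\sup_{g(K)}|P|\asymp\sup_K|P|,\qquad\operatorname{Lip}(P|_K)\lesssim\sup_K|P|\qquad(P\in\mathcal V,\ g\in\mathcal G_n).$$

For affine $f$ and a word $u$, we have $f\circ g_u=|g_u'|\,L_{g_u}f$. The functions $\log|g_u'|$ are uniformly Lipschitz on $X$, since the poles of the $g_u$ lie outside $W$. So both estimates hold with $f\circ g_u$ in place of $P$, uniformly in $u$. They give (T2) and (T5). ∎

### The planar case

**Lemma 12.** *Let $d=2$, and suppose that the sets $K_n$ of Lemma 11 lie in $\overline Y$. Let $F:U_0\to\mathbb C$ be injective and holomorphic on a neighbourhood of a point $y_0\in\overline Y$. Suppose that $F(U\cap\overline Y)$ is nonplanar for every neighbourhood $U\subset U_0$ of $y_0$. Then, for some $n$,*
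$$\dim\big(F(K_n\cap U_0)\cap\mathrm{Bad}(\mathcal W)\big)\ge s.$$

*Proof.* The map $F$ is bi-Lipschitz on compact sets. By Proposition 9, it suffices to find a vertex below which the tree, with the map $F\circ\pi$, is regular.

Let $\mathcal S$ be the family of injective holomorphic maps $\psi:W\to\mathbb C$ with $\psi(y_0)=0$ and $|\psi'(y_0)|=1$. It is compact by the theorems of Koebe and Hurwitz. If $h:W\to\mathbb C$ is injective and conformal, of either orientation, and $f$ is affine, then
$$f\circ h=a\operatorname{Im}\psi+b\qquad\text{for some }\psi\in\mathcal S\text{ and }a,b\in\mathbb R.\tag{9}$$
Call a set *flat* if $\operatorname{Im}\psi$ is constant on it for some $\psi\in\mathcal S$.

Suppose first that some $K=K_n$ meeting $U_0$ is not flat. By (9), no $g(K)$ with $g\in\mathcal G_n$ is flat either. By compactness of $\mathcal S$, the supremum of $|a\operatorname{Im}\psi+b|$ on $K$, and on each $g(K)$, is comparable to $|a|+|b|$. Its Lipschitz constant on $X$ is $O(|a|)$. Choose a word $u$ with $g_u(W)\subset U_0$, and apply (9) to $h=F\circ g_{uv}$ for all words $v$. This gives (T1), (T2) and (T5) below $u$.

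Otherwise $K_n$ is flat for all large $n$. Taking a limit in $\mathcal S$ gives $\psi\in\mathcal S$ with $\psi(\overline Y)\subset\mathbb R$. Consider the analytic curve $F\circ\psi^{-1}$ on a small open real interval $I$ around $0$. By hypothesis it lies in no line, so it is nondegenerate outside a discrete set.

For large $n$, the Cantor set $\psi(K_n)\subset\mathbb R$ meets $I$. It therefore contains a point at which the curve is nondegenerate. The tree with the map $\psi\circ\pi$ is round in $\mathbb R$, because $\psi$ is bi-Lipschitz on $X$. Apply Lemma 10. ∎

**Proof of Theorem 1(a) for $d=2$.** Take $Y=J$ and $\mathcal G$ as before. The compact set $\overline J$ is not covered by finitely many lines. So it has a point $y_0$ all of whose neighbourhoods in $\overline J$ are nonplanar. Apply Lemma 12 with $F=\mathrm{id}$, and let $s\to\dim J$. ∎

### Proof of Theorem 1(b)

Let $T$ be rational of degree at least two, or transcendental meromorphic, with Julia set $J_T$. A point $z\in J_T$ belongs to the *radial Julia set* $J$ if, for some $\delta>0$ and infinitely many $n$, the map $T^n$ has an inverse branch $g_n$ on the spherical disc $B(T^nz,\delta)$ with $g_n(T^nz)=z$.

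We use two standard facts [Be]. Repelling periodic points are dense in $J_T$. The backward orbit of every point of $J_T$, with at most two exceptions, is dense in $J_T$. The construction below follows Rempe [R].

**The branches shrink.** Let $z\in J$. Decrease $\delta$ and pass to a subsequence so that $T^nz$ converges and the $g_n$ are defined on a fixed small disc around the limit. We may take this disc to miss a finite invariant set of at least three periodic points. The $g_n$ omit that set, so they form a normal family.

A nonconstant limit would give a neighbourhood of $z$ that infinitely many iterates map into the disc. This is impossible, because the neighbourhood contains a repelling periodic point. So the spherical derivatives of the $g_n$ tend to zero locally uniformly.

**The system.** Fix $0<s<\dim J$. For concentric open spherical discs $W_0\Subset W$, let $Y_0$ be the set of $z\in J_T$ that admit inverse branches $g_n$ of $T^n$ on $W$, along a sequence $n\to\infty$, with $z\in g_n(W_0)$ and $\sup_W|g_n'|\to0$. Countably many such sets cover $J$. So we can choose small discs with $\dim Y_0>s$. In particular, $W_0$ meets $J_T$.

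If $z\in Y_0$ is not a critical value of any iterate, then all its iterated preimages lie in $Y_0$. Put $Y=Y_0\cap W_0$. Density of backward orbits shows that $Y$ is dense in $J_T\cap W_0$. It also shows that $\bigcup_kT^k(Y)$ contains all but countably many points of $Y_0$. Hence $\dim Y>s$.

Use a Möbius coordinate in which $W$ is a bounded disc, and put $X=\overline{W_0}$. Let $\mathcal G$ consist of the inverse branches $g:W\to W_0$ of positive iterates with Lipschitz constant at most $1/2$. Then (7) and (8) hold.

The attractors $K_n$ of Lemma 11 are closures of sets of repelling periodic points. So they lie in $J_T\cap W_0\subset\overline Y$. Their points are radial, because every composition $g_u$ is defined on all of $W$.

**The map $F$.** There are $k\ge0$ and $y_0\in J_T\cap W_0$ such that $F=T^k$ is finite and injective near $y_0$, and $F(U\cap J_T)$ is nonplanar for every small neighbourhood $U$ of $y_0$. Here the values of $F$ are taken in the original coordinate. Indeed, otherwise countably many lines would cover the finite part of $\bigcup_kT^k(J_T\cap W_0)$. That union omits at most two points of $J_T$, so this would contradict the hypothesis.

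Iterates of radial points are radial. Lemma 12 therefore gives $\dim(J\cap\mathrm{Bad}(\mathcal W))\ge s$. Let $s\to\dim J$. ∎

## 6. Self-affine sets

Let $\phi_a(x)=A_ax+t_a$, $a\in I$, be finitely many invertible affine contractions with nonplanar attractor $K$. We write $\phi_u$ and $A_u$ for compositions along a word $u$.

Choose small cylinders around $d+1$ affinely independent points of $K$. This gives words $c_0,\dots,c_d$ and $\beta>0$ such that
$$\max_i\ \min_{\phi_{c_i}(K)}|f|\ge\beta\sup_K|f|\qquad\text{for all affine }f.\tag{10}$$
This remains true if the words $c_i$ are extended.

**Lemma 13.** *Let $\mathcal U$ be a nonempty finite set of words. Consider the tree of sequences of pairs $(u_k,i_k)\in\mathcal U\times\{0,\dots,d\}$, mapping a branch to the point coded by $u_1c_{i_1}u_2c_{i_2}\cdots$. Give $(u_k)$ any fully supported law. Choose the $i_k$ uniformly, independently of each other and of $(u_k)$. Then the tree is regular.*

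*Proof.* Let $K'\subset K$ be the image of the tree. For fixed $u\in\mathcal U$, it meets every $\phi_u\phi_{c_i}(K)$. So it is nonplanar by (10).

Suprema over nonplanar compact sets are equivalent norms on the space of affine functions. Apply this to $f\circ\phi_g$, where $g$ is the word of a vertex $Q$, and to the finitely many sets $K'$ and $\phi_{uc_i}(K')$. This gives (T2).

Given the next block $u$, (10) provides an index $i$ with
$$\min_{\phi_{guc_i}(K)}|f|\ge\beta\sup_{\phi_u(K)}|f\circ\phi_g|\gtrsim\|f\|_Q.$$
This is (T4) with $k=1$ and $p=1/(d+1)$. The branching and diameter conditions are clear. ∎

### Proof of Theorem 1(c)

A *Barański sponge* is defined as follows. In each coordinate $j$, take finitely many contracting similarities $\phi_{j,a}$, $a\in I_j$, of $[0,1]$ into itself, with disjoint images of $(0,1)$. Choose $I\subset\prod_jI_j$. The sponge $K$ is the attractor of the product maps $\phi_a=\prod_j\phi_{j,a_j}$, $a\in I$.

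Let $0<s<\dim K$. By Frostman's lemma there is a probability measure $\nu$ on $I^{\mathbb N}$ whose projection is $s$-Frostman. We may assume that $\nu$ has full support: replace it by a convex combination of its images under prefixing by all finite words, with sufficiently rapidly decreasing coefficients.

Take the $c_i$ of equal length. Apply Lemma 13 with $\mathcal U=I^N$ and with $u_1u_2\cdots$ distributed according to $\nu$. Let $y$ be the point coded by $u_1u_2\cdots$, and let $y'$ be the point coded by $u_1c_{i_1}u_2c_{i_2}\cdots$.

Suppose $y'\in B(x,r)$, where $r<1/2$. In each coordinate, take the shortest prefix of the code of $y'$ whose contraction ratio is at most $r$. The intervals given by such prefixes have disjoint interiors and length $\asymp r$. So there are $O(1)$ possible prefixes in each coordinate.

Each prefix has length $O(\log(1/r))$. It contains $O(N^{-1}\log(1/r))$ inserted letters, at known positions. Deleting them leaves a prefix of that coordinate of the code of $y$, with contraction ratio at most $r^{1-C/N}$. Here $C$ does not depend on $N$.

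Thus $y$ lies in one of $O(1)$ cubes of side $r^{1-C/N}$, determined by $x$ and $r$. The law of $y'$ is therefore $s(1-C/N)$-Frostman. Apply Proposition 9, then let $N\to\infty$ and $s\to\dim K$. ∎

### Proof of Theorem 2

Let $\nu$ be an ergodic measure, extended to the two-sided shift $(I^{\mathbb Z},\sigma)$. Write $\omega|n=\omega_0\cdots\omega_{n-1}$ and $\omega^-=(\omega_k)_{k<0}$. The coding map is $\Pi\omega=\lim\phi_{\omega|n}(0)$. We may assume $\dim\Pi_*\nu>0$.

Oseledets' theorem for the cocycle $A_{\omega|n}^{-1}$ gives exponents $0<\chi_1<\dots<\chi_p$ and an equivariant splitting $E(\omega)=(E_1(\omega),\dots,E_p(\omega))$. Put
$$V_j=\bigoplus_{i>j}E_i,\qquad H_j=\bigoplus_{i\le j}E_i.$$
Almost surely, the norm of $A_{\omega|n}^{-1}$ on $H_j(\omega)$ is $e^{n\chi_j+o(n)}$. For $j<p$, its least expansion on $V_j(\omega)$ is $e^{n\chi_{j+1}+o(n)}$.

Let $h_j$ be the conditional entropy of $\omega_0$ given $\omega^-$ and the affine subspace $\Pi\omega+V_j(\omega)$. In particular, $h_0$ is the entropy of $\nu$. Set $\chi_{p+1}=\infty$. Feng's Ledrappier–Young formula [F, Theorem 1.3], which needs no separation, states that
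$$\dim\Pi_*\nu=\sum_{j=1}^p\frac{h_{j-1}-h_j}{\chi_j}=\sum_{j=1}^p(h_0-h_j)\Big(\frac1{\chi_j}-\frac1{\chi_{j+1}}\Big).\tag{11}$$
We construct a subsystem, in the manner of a Katok horseshoe, whose Frostman exponent is close to this number.

**Step 1: the connecting words.** Fix a splitting $E^*$ in the support of the distribution of $E(\omega)$, with associated spaces $V_j^*$ and $H_j^*$. The condition that $V_j^*\oplus AH_j^*=\mathbb R^d$ for all $j$ has the form $P(A)\ne0$, where $P$ is a polynomial with $P(\mathrm{Id})\ne0$.

For invertible $A$, the sequence $P(A^n)$ satisfies a linear recurrence that can be run backwards. So it cannot vanish for all $n\ge1$. After replacing each $c_i$ by a power, we may therefore assume that $A_{c_i}^{-1}V_j^*$ is complementary to $H_j^*$ for all $i$ and $j$.

Let $\mathcal C_j$ be a compact neighbourhood of $\{A_{c_i}^{-1}V_j^*:0\le i\le d\}$ in the Grassmannian, consisting of complements of $H_j^*$. Choose a neighbourhood $\mathcal O$ of $E^*$ so small that, uniformly for splittings in $\mathcal O$:

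- the angle between $H_j$ and every member of $\mathcal C_j$ is bounded below;
- $A_{c_i}^{-1}V'\in\mathcal C_j$ for all $i$ and all $V'$ sufficiently close to $V_j$.

**Step 2: the blocks.** Fix $\varepsilon>0$. For $1\le j\le p$, consider the compact space of pairs $(\omega^-,Z)$, where $Z$ is an affine subspace of dimension $\dim V_j$ meeting $K$. Choose a continuous function $q_j$ on this space, with values in the strictly positive probability vectors on $I$, such that
$$\psi_j(\omega)=-\log q_j\big(\omega^-,\Pi\omega+V_j(\omega)\big)_{\omega_0}\quad\text{satisfies}\quad\int\psi_j\,d\nu<h_j+\varepsilon.$$
To obtain $q_j$, mix the true conditional distribution with a small multiple of the uniform distribution. Then approximate in $L^1$ by continuous functions with the same positive lower bound.

By ergodicity, there are $b>0$ and arbitrarily large $N$ for which the set $\{\omega:E(\omega),E(\sigma^N\omega)\in\mathcal O\}$ has measure at least $2b$. By Egorov's theorem, we can discard a fixed set of measure less than $b$ so that three limits become uniform: the Oseledets limits above, the Birkhoff averages of the $\psi_j$, and the Shannon–McMillan–Breiman limit.

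Let $\mathcal U$ be the set of words $\omega|N$ given by the remaining points, and choose one such *witness* $\omega$ for each word. We claim that for large such $N$, all $1\le j\le p$ and all $V\in\mathcal C_j$:

1. $\#\mathcal U\ge e^{N(h_0-\varepsilon)}$.
2. For $g=uc_i$ with $u\in\mathcal U$, we have $A_g^{-1}V\in\mathcal C_j$ and
$$\operatorname{dist}(A_g^{-1}z,A_g^{-1}V)\le e^{N(\chi_j+\varepsilon)}\operatorname{dist}(z,V)\qquad(z\in\mathbb R^d).$$
3. Each translate $Z$ of $V$ meets $\phi_u(K)$ for at most $e^{N(h_j+2\varepsilon)}$ words $u\in\mathcal U$.

Property 1 follows from the Shannon–McMillan–Breiman theorem.

For property 2, let $\omega$ be the witness of $u$. By the angle bound, each $v\in V$ has the form $v'+v''$ with $v'\in V_j(\omega)$, $v''\in H_j(\omega)$ and $|v''|\lesssim|v'|$. Since $\chi_j<\chi_{j+1}$,
$$\operatorname{dist}\big(A_{\omega|k}^{-1}V,\ V_j(\sigma^k\omega)\big)\to0\qquad(k\to\infty)\tag{12}$$
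in the Grassmannian, uniformly in $\omega$ and $V$. For $j=p$ both spaces are zero. Taking $k=N$ and using the choice of $\mathcal O$ gives $A_g^{-1}V\in\mathcal C_j$.

Next write $z=v+z''$ with $v\in V$, $z''\in H_j(\omega)$ and $|z''|\lesssim\operatorname{dist}(z,V)$. Then $|A_g^{-1}z''|\le e^{N\chi_j+o(N)}|z''|$. This proves property 2.

For property 3, fix a left-infinite sequence $\xi$. For each $u=u_0\cdots u_{N-1}\in I^N$ such that $Z$ meets $\phi_u(K)$, define
$$q(u)=\prod_{k=0}^{N-1}q_j\big(\xi\,(u|k),\ \phi_{u|k}^{-1}Z\big)_{u_k}.$$
The $k$th probability vector depends only on the preceding letters, so $\sum_uq(u)\le1$.

Now let such a $u$ belong to $\mathcal U$, with witness $\omega$. We compare the argument of the $k$th factor with $\big((\sigma^k\omega)^-,\Pi\sigma^k\omega+V_j(\sigma^k\omega)\big)$. The two pasts agree in their last $k$ letters. The two directions are close for large $k$, by (12). Both affine subspaces meet $\phi_{u_k\cdots u_{N-1}}(K)$, which is small when $N-k$ is large. Since $\log q_j$ is bounded and uniformly continuous,
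$$-\log q(u)=\sum_{k<N}\psi_j(\sigma^k\omega)+o(N)\le N(h_j+2\varepsilon).$$
Together with $\sum q(u)\le1$, this proves property 3.

Fix such an $N$. The set $\mathcal U$ is finite, and $\mathcal C_j$ and $K$ are compact. So there is $\zeta>0$ such that property 3 still holds with $Z$ replaced by its $\zeta$-neighbourhood.

**Step 3: the Frostman bound.** In Lemma 13, choose the blocks independently and uniformly from $\mathcal U$. Let $\mu$ be the resulting measure on $K$. Fix a ball $B(x,r)$ with $r<\zeta$, and put
$$k_j=\frac{\log(\zeta/r)}{N(\chi_j+\varepsilon)}\quad(1\le j\le p),\qquad k_{p+1}=0.$$

Suppose $k_{j+1}\le k<k_j$, and condition on the word $g$ formed by the first $k$ pairs. By iterating property 2, the set $\phi_g^{-1}B(x,r)$ lies within $\zeta$ of a translate of a member of $\mathcal C_j$. By properties 1 and 3, the conditional probability that the next block $u$ satisfies $\phi_{gu}(K)\cap B(x,r)\ne\emptyset$ is at most $e^{-N(h_0-h_j-3\varepsilon)}$.

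Multiplying these bounds over $0\le k<k_1$ gives $\mu(B(x,r))\lesssim r^{s_\varepsilon}$, with a constant independent of $x$ and $r$, where
$$s_\varepsilon=\sum_{j=1}^p(h_0-h_j-3\varepsilon)\Big(\frac1{\chi_j+\varepsilon}-\frac1{\chi_{j+1}+\varepsilon}\Big).$$
Lemma 13 and Proposition 9 give $\dim(K\cap\mathrm{Bad}(\mathcal W))\ge s_\varepsilon$. By (11), $s_\varepsilon\to\dim\Pi_*\nu$ as $\varepsilon\to0$. ∎
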